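\documentclass[aps,pre]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Finite-time large deviations for the Ising chain and the open symmetric exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the large deviation function of the heat and of the total entropy production for a long Ising chain between two reservoirs, at every time on the diffusive scale. The chain starts in equilibrium with one reservoir. Equivalently, we obtain the full time-dependent current statistics of the symmetric exclusion process on a finite interval. The result takes the form of an explicit convex minimization and of a closed pair of integral equations that generate all cumulants. It connects the known laws for the semi-infinite system and for the steady state, and yields the first finite-time correction to the latter in closed form.
\end{abstract}
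\maketitle

\section{Introduction}

The fluctuation theorem fixes the ratio of the probabilities of opposite entropy productions at any time \cite{Seifert}, but it does not give the probabilities themselves. Toral, Van den Broeck, Escaff and Lindenberg \cite{Toral} studied them for an Ising chain of $M$ spins with energy-conserving bulk dynamics and a heat reservoir at each end. This model is equivalent to the open symmetric exclusion process. They tested the finite-time theorem numerically, and calculated the generating function of the current for $M=2$.

For long chains, exact results are available in two opposite regimes. For times $t\gg M^2$ the cumulant generating function was found by Derrida, Dou\c{c}ot and Roche \cite{DDR}, and derived from the additivity principle \cite{BD} and from macroscopic fluctuation theory \cite{MFT}. For $1\ll t\ll M^2$ the system is effectively unbounded. The infinite line was solved by Bethe ansatz \cite{DG}, and then by Mallick, Moriya and Sasamoto \cite{MMS} using inverse scattering, a method applied to related problems in \cite{KLD,BSM}. The half-line with one reservoir was treated in \cite{Grabsch,Sharma,McCulloch}. In the regime $t\sim M^2$ both reservoirs matter and the system is still relaxing. Here Suzuki and Sasamoto \cite{SS} recently obtained the variance of the current, and the full generating function for reflective Brownian particles. To our knowledge, the full statistics of the exclusion process has not been found in this regime.

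We calculate it here for all values of $t/M^2$. We use the Lax pair of \cite{MMS} and reflect the system at the reservoirs, as is done for one boundary in \cite{Sklyanin,Sharma,McCulloch}. With two reservoirs the reflected system is periodic, so that there are no scattering data and the usual Wiener--Hopf factorization is unavailable. The new step is to replace it by a Pell equation for entire functions, and to show that this equation expresses the optimality conditions of a convex problem.

The paper is organized as follows. Section \ref{sec:model} recalls the model, and section \ref{sec:entropy} reduces the entropy production to a single scaling function. Section \ref{sec:large} gives the exact expressions for this function, which are derived in section \ref{sec:pell}. Long and short times are treated in section \ref{sec:limits}, and section \ref{sec:discussion} concludes. The technical steps are carried out in five appendices.

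\section{Ising chain and exclusion process}
\label{sec:model}

The chain has spins $s_1,\dots,s_M=\pm1$ and energy ${\cal H}=-\frac{\epsilon}{2}\sum_{i=1}^{M-1}s_is_{i+1}$. An interior spin flips at unit rate if the flip conserves the energy. The spins $s_1$ and $s_M$ undergo heat-bath updates at unit rate, due to reservoirs $\mathbf{B_1}$ and $\mathbf{B_2}$ at temperatures $T_1$ and $T_2$. We set Boltzmann's constant to one.

The link variables $n_i=(1-s_is_{i+1})/2$, $i=1,\dots,M-1$, then form a symmetric exclusion process with unit hopping rate \cite{Toral}. The first site is filled at rate $p_1$ and emptied at rate $1-p_1$. The last site has the rates $p_2$ and $1-p_2$, where
\begin{equation}
p_i=\frac{1}{1+e^{x_i}},\qquad x_i=\frac{\epsilon}{T_i}.
\end{equation}
All our results also apply to the thermal engine of \cite{Toral}, in which the reservoirs have chemical potentials $\mu_i$ and $x_i=(\epsilon-\mu_i)/T_i$.

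We prepare the chain in equilibrium with $\mathbf{B_2}$, so that the $n_i$ are independent with mean $p_2$. The reservoir $\mathbf{B_1}$ is attached during the interval $[0,t]$. It is then removed, and the chain returns to equilibrium. We denote by $N$ the net number of particles injected by $\mathbf{B_1}$.

\section{Entropy production: Fluctuation theorem and scaling limit}
\label{sec:entropy}

The heats taken from the reservoirs in the whole process are $Q_1=\epsilon N$ and $Q_2=\Delta{\cal H}-Q_1$. The initial and final distributions are both canonical at $T_2$, so the stochastic entropy of the chain changes by $\Delta{\cal H}/T_2$. The total entropy production, system included, is therefore
\begin{equation}
\Delta S=\frac{\Delta{\cal H}}{T_2}-\frac{Q_1}{T_1}-\frac{Q_2}{T_2}=XN,\qquad X=x_2-x_1 .
\end{equation}
The generating function $G=\langle e^{\xi N}\rangle$ depends on $\xi$, $p_1$ and $p_2$ only through the well-known combination \cite{DDR,DG}
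\begin{equation}
\omega=(1-p_1+p_1e^{\xi})(1-p_2+p_2e^{-\xi})-1 ,
\label{omega}
\end{equation}
see Appendix I. The invariance of $\omega$ under $\xi\to-X-\xi$ is the finite-time fluctuation theorem, ${\rm Prob}(\Delta S)=e^{\Delta S}\,{\rm Prob}(-\Delta S)$.

Our object is the scaling function
\begin{equation}
F(\omega,\tau)=\lim_{M\to\infty}\frac1M\ln G\Big|_{t=\tau M^2},\qquad \tau>0 .
\label{Fdef}
\end{equation}
Appendices I and II show that the limit exists and is analytic in the $\omega$ plane cut along $(-\infty,-1]$. Real $\xi$ gives $\omega>-1$. The G\"artner--Ellis theorem \cite{Touchette} thus yields the large deviation principle
\begin{equation}
{\rm Prob}(N\simeq Mj)\sim e^{-MI(j,\tau)},\qquad I(j,\tau)=\sup_\xi\{\xi j-F(\omega(\xi),\tau)\},
\label{LDP}
\end{equation}
with $I(-j,\tau)=I(j,\tau)+Xj$. The rate functions of $Q_1$ and $\Delta S$ follow by rescaling $j$.

\section{The large deviation function at finite times}
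\label{sec:large}

We first consider $\omega>0$ and write $\omega=\sinh^2\theta$, $\theta>0$. Let $\Lambda$ be the $\pi$-periodic function with $\Lambda(q)=q(\pi-q)$ for $0\le q\le\pi$. To a function $y(k)$ on $k>0$ we associate
\begin{equation}
q(k)=k+\frac{2k}{\pi}\,{\rm PV}\!\int_0^\infty\frac{y(k')\,dk'}{k'^2-k^2},\qquad
{\cal J}[y]=\frac1\pi\int_0^\infty\left[\tau y+\frac{(y-2\theta)^2+\Lambda(q)}{k^2}\right]dk .
\label{J}
\end{equation}
Here $y$ is integrable and $(y-2\theta)/k$ is square integrable. Our main result is that, for all $\theta>0$ and $\tau>0$,
\begin{equation}
\boxed{\;F(\sinh^2\theta,\tau)=\ln\frac{1-e^{-4\theta}}{2}+\min_{y\ge0,\;q\ge0}{\cal J}[y]\;}
\label{main}
\end{equation}
The functional is convex, in spite of the periodic term, and the minimizer is unique.

The second form of the result covers negative $\omega$ as well. Let $\Gamma$ be a line ${\rm Im}\,k=\kappa\ge1$, oriented from left to right. Given a parameter $\Omega$ and two functions $P(k)$ and $\varphi(k)$, set
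\begin{equation}
z=-\frac{\Omega\,e^{-k^2\tau-2\varphi}}{4\sin^2P},\qquad
\ell=\ln(1+z),\qquad \ell_\pm=\ln\frac{1+ze^{\pm2iP}}{1+z}.
\label{z}
\end{equation}
For small $|\Omega|$ the equations
\begin{equation}
\varphi(k)=\frac i\pi\int_\Gamma\frac{k'\ell(k')}{k'^2-k^2}\,dk',\qquad
P(k)=k-\frac1{2\pi}\int_\Gamma\left[\frac{\ell_+(k')}{k'-k}+\frac{\ell_-(k')}{k'+k}\right]dk',
\label{NLIE}
\end{equation}
in which $k$ approaches $\Gamma$ from above, have a unique solution near $\varphi=0$, $P=k$. It is obtained by iteration. In terms of this solution,
\begin{equation}
F=\frac{\tau}{2\pi}\int_\Gamma(\ell_--\ell_+)\,dk-\frac i\pi\int_\Gamma\ell\,\frac{dk}k,\qquad
4\omega(1+\omega)=\Omega\exp\left(-\frac{2i}\pi\int_\Gamma\ell\,\frac{dk}{k}\right),
\label{param}
\end{equation}
where $\omega$ is the root near zero.

Each iteration fixes one more order in $\Omega$. Every Taylor coefficient of $F$, and hence every scaled cumulant, is thus a finite combination of explicit integrals. The Taylor series in $\omega$ converges for $|\omega|<1$, because $F$ is analytic there. Together with Eq.~(\ref{main}), it determines $F$ for all $\omega>-1$, and so gives the whole function $I(j,\tau)$.

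As an example, at first order $\Omega=4\omega$ and $z=\Omega e^{-k^2\tau}\sum_{n\ge1}ne^{2ink}$. The integrals in Eq.~(\ref{param}) give
\begin{equation}
\frac{\partial F}{\partial\omega}\Big|_{\omega=0}=2\sqrt{\frac\tau\pi}\sum_{n\in\mathbb Z}e^{-n^2/\tau}-4\sum_{n\ge1}n\,{\rm erfc}\frac{n}{\sqrt\tau}
=\tau+\frac13-\sum_{n\ge1}\frac{2e^{-n^2\pi^2\tau}}{n^2\pi^2},
\label{mean}
\end{equation}
which is the mean transfer predicted by the diffusion equation.

\section{Derivation: A Pell equation for the optimal history}
\label{sec:pell}

We place the chain on $0\le x\le1$ and reflect it to obtain a circle $-1\le x\le1$. For $0\le s\le\tau$ and $\Omega\ge0$ we consider on this circle the problem
\begin{equation}
u_s=u_{xx}-2u^2v,\qquad v_s=-v_{xx}+2uv^2,\qquad u(x,0)=v(x,\tau)=\sqrt\Omega\,\delta(x).
\label{AKNS}
\end{equation}
Appendix II constructs a nonnegative solution that is even in $x$, obeys $v(x,s)=u(x,\tau-s)$, and depends continuously on $\Omega$. Define
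\begin{equation}
w=uv,\qquad H=\int_0^1w\,dx,\qquad\theta=\int_0^1u(x,\tau/2)\,dx .
\label{Htheta}
\end{equation}
By Eq.~(\ref{AKNS}), $H$ does not depend on $s$. The same appendix proves, starting from the lattice model, that
\begin{equation}
F(\sinh^2\theta,\tau)=2\tau H-\int_0^\tau w(1,s)\,ds .
\label{action}
\end{equation}
We now evaluate the right-hand side without solving for $u$ and $v$.

Equations (\ref{AKNS}) are the compatibility conditions of $\Psi_x=U\Psi$ and $\Psi_s=V\Psi$, with
\begin{equation}
U=\begin{pmatrix}-ik/2&v\\u&ik/2\end{pmatrix},\qquad
V=\begin{pmatrix}k^2/2+w&ikv-v_x\\iku+u_x&-k^2/2-w\end{pmatrix}.
\label{Lax}
\end{equation}
Let ${\cal M}(k,s)$ propagate $\Psi$ from $x=-1$ to $x=1$ at time $s$. Let $W(k)$ propagate it from $s=0$ to $s=\tau$ along $x=1$, where $u$ and $v$ are bounded and $u_x=v_x=0$. Both matrices are entire in $k$ and have unit determinant. Compatibility gives
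\begin{equation}
{\cal M}(k,\tau)=W{\cal M}(k,0)W^{-1},
\end{equation}
and $C(k)=\frac12{\rm tr}\,{\cal M}$ is independent of $s$.

At $s=\tau/2$ we have $u=v$, and the $x$ equation is a self-adjoint Dirac problem with a smooth periodic potential. We use the following standard facts about such problems \cite{MO}. One can write $C=\cos P$, where the quasimomentum $P(k)$ maps the upper half-plane conformally onto the upper half-plane with vertical slits at multiples of $\pi$. It is continuous up to the real axis, $P-k$ is bounded, and $P=k-2H/k+o(1/k)$ as $k\to i\infty$. We write $P=q+iy$ for real $k$. The real axis splits into \emph{bands}, where $y=0$ and $q$ increases from $n\pi$ to $(n+1)\pi$, and \emph{gaps}, where $q=n\pi$ and $y\ge0$. We label both by $n$.

In our case $C$ is even, as shown below, so $y$ is even and $q$ is odd. Integrating the $x$ equation at $k=0$, $s=\tau/2$ gives $C(0)=\cosh2\theta$. This and the Poisson formula for ${\rm Im}(P-k)$ at $k\to i\infty$ give
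\begin{equation}
P(0)=2i\theta,\qquad H=\frac1\pi\int_0^\infty y\,dk .
\label{trace}
\end{equation}

The conditions at $s=0$ and $s=\tau$ enter as follows. At $s=0$ the matrix $U$ is upper triangular except at the origin, so that
\begin{equation}
{\cal M}(k,0)=\begin{pmatrix}e^{-ik/2}&*\\0&e^{ik/2}\end{pmatrix}
\begin{pmatrix}1&0\\\sqrt\Omega&1\end{pmatrix}
\begin{pmatrix}e^{-ik/2}&*\\0&e^{ik/2}\end{pmatrix}.
\label{M0}
\end{equation}
Whatever the unknown entries are, ${\cal M}_{21}(k,0)=\sqrt\Omega$. In the same way ${\cal M}_{12}(k,\tau)=\sqrt\Omega$. For $\Omega>0$, the eigenvectors $e_\pm$ of ${\cal M}(k,0)$ and their images under $W$, which are eigenvectors of ${\cal M}(k,\tau)$, can therefore be written as
\begin{equation}
e_\pm=\begin{pmatrix}e^{\mp iP}-{\cal M}_{22}(k,0)\\\sqrt\Omega\end{pmatrix},\qquad
We_\pm=-i\nu_\pm\begin{pmatrix}1\\ \left(e^{\mp iP}-{\cal M}_{11}(k,\tau)\right)/\sqrt\Omega\end{pmatrix}.
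\label{eigen}
\end{equation}
The first component gives $\nu_\pm=A\pm B\sin P$, with the entire functions
\begin{equation}
B=W_{11},\qquad A=\tfrac i2W_{11}\left[{\cal M}_{11}-{\cal M}_{22}\right]_{s=0}+i\sqrt\Omega\,W_{12}.
\label{AB}
\end{equation}
Equating the determinants of the two pairs of vectors in Eq.~(\ref{eigen}) gives $\nu_+\nu_-=\Omega$. This is the Pell equation
\begin{equation}
A^2-(1-C^2)B^2=\Omega .
\label{Pell}
\end{equation}

With $\sigma_3={\rm diag}(1,-1)$, evenness of $u$ and $v$ implies ${\cal M}(-k)=\sigma_3{\cal M}(k)^{-1}\sigma_3$ and $W(-k)=\sigma_3W(k)\sigma_3$. For real $k$, complex conjugation of Eq.~(\ref{Lax}) amounts to $k\to-k$. Hence $A$ is odd, $B$ and $C$ are even, and all three are real on the real axis.

At $k=0$ the matrix $V$ is diagonal on $x=1$, so $\ln B(0)=\int_0^\tau w(1,s)\,ds$. Equations (\ref{action}) and (\ref{Pell}) then give
\begin{equation}
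F=2\tau H-\ln B(0),\qquad B(0)=\frac{\sqrt\Omega}{\sinh2\theta}.
\label{Fspec}
\end{equation}

The function $\nu\equiv\nu_+$ has no zeros. It is real on the bands, and $|\nu|=\sqrt\Omega$ on the gaps, where $\nu_-=\bar\nu_+$. Let $\chi=-\arg(-i\nu)$, with $\chi=0$ on the imaginary axis. Appendix III shows that, for $k>0$,
\begin{equation}
\begin{array}{lll}
\text{on band }n\ge0:&\quad|\nu|>\sqrt\Omega,&\quad\chi=(n+\frac12)\pi,\\[2pt]
\text{inside gap }n\ge1:&\quad|\nu|=\sqrt\Omega,&\quad(n-\frac12)\pi<\chi<(n+\frac12)\pi,\\[2pt]
\text{inside gap }0:&\quad|\nu|=\sqrt\Omega,&\quad\chi<\frac12\pi .
\end{array}
\label{KKT}
\end{equation}
Appendix IV proves that these are optimality conditions: they imply that $y={\rm Im}\,P$ is the unique minimizer of ${\cal J}$, with
\begin{equation}
{\cal J}[y]=2\tau H+2\theta-\ln\sqrt\Omega .
\label{Jvalue}
\end{equation}
It also shows that every $\theta>0$ arises from some $\Omega$. Equations (\ref{Fspec}) and (\ref{Jvalue}) combine to give Eq.~(\ref{main}). The integral equations follow from Eq.~(\ref{Pell}) in Appendix V.

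\section{Long and short times}
\label{sec:limits}

Take as a trial function in Eq.~(\ref{main}) the one-gap quasimomentum $q_0+iy_0=\sqrt{k^2-4\theta^2}$. Then $\int_0^\infty y_0\,dk=\pi\theta^2$ and $\int_0^\infty(y_0-2\theta)^2dk/k^2=(2\pi-4)\theta$. Using $\Lambda'(q)=2\sum_{n\ge1}\sin(2nq)/n$, we also find
\begin{equation}
\int_0^\infty\frac{\Lambda(q_0)}{k^2}\,dk=\int_0^\infty\frac{\Lambda'(q)\,dq}{\sqrt{q^2+4\theta^2}}
=\sum_{n\ge1}\frac2n\int_0^{\pi/2}e^{-4n\theta\cos\alpha}\,d\alpha .
\end{equation}
Summing the series gives $F\le\tau\theta^2+F_0(\theta)$, where
\begin{equation}
F_0(\theta)=\ln\sinh2\theta-\frac2\pi\int_0^{\pi/2}\ln\left[2\sinh(2\theta\cos\alpha)\right]d\alpha .
\label{F0}
\end{equation}

For a lower bound, use the minimizer for $\tau$ as a trial function at a time $\tau'<\tau$. Since $G\ge1$ for $\omega>0$, we get $0\le F(\omega,\tau')\le F(\omega,\tau)-(\tau-\tau')H$. Letting $\tau'\to0$ gives $F\ge\tau H$. By Eq.~(\ref{Htheta}), $H-\theta^2=\int_0^1[u(x,\tau/2)-\theta]^2dx\ge0$. Hence, at all times,
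\begin{equation}
\tau\theta^2\le\tau H\le F(\sinh^2\theta,\tau)\le\tau\theta^2+F_0(\theta).
\label{bounds}
\end{equation}

These bounds force $u(\cdot,\tau/2)\to\theta$ in $L^2$ as $\tau\to\infty$. Thus $C\to\cos\sqrt{k^2-4\theta^2}$. Both $y$ and $\Lambda(q)$ are continuous functions of $C$, so they converge pointwise to $y_0$ and $\Lambda(q_0)$. Fatou's lemma for the second term of ${\cal J}$, together with $H\ge\theta^2$, shows that the upper bound is reached:
\begin{equation}
F(\sinh^2\theta,\tau)=\tau\theta^2+F_0(\theta)+o(1),\qquad\tau\to\infty .
\label{long}
\end{equation}
The first term is the steady-state result of \cite{DDR,BD}. The second is the total contribution of the transients. Its expansion $F_0=\theta^2/3-\theta^4/18+\dots$ agrees at first order with Eq.~(\ref{mean}).

The bounds also determine the tails. For $0<p_i<1$ and large $|\xi|$ one has $\theta=|\xi|/2+O(1)$ and $F_0=O(\theta)$. At any fixed $\tau>0$, Eq.~(\ref{LDP}) then gives
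\begin{equation}
I(j,\tau)=j^2/\tau+O(|j|),\qquad|j|\to\infty .
\end{equation}
The rate function of the finite system is thus asymptotically quadratic however small $\tau$ is, whereas that of the infinite line is cubic \cite{DG}.

For $\tau\to0$ we choose $\kappa=\tau^{-1/2}$ and rescale $k$ by $\sqrt\tau$. On $\Gamma$ one has $|e^{2ik}|=e^{-2/\sqrt\tau}$, and the iteration of Eqs.~(\ref{NLIE}) converges for small $|\Omega|$ uniformly in $\tau\le1$. Up to exponentially small terms, $\ell=\ell_+=\varphi=0$ and $\ell_-=\ln(1+\Omega e^{-k^2\tau})$. For small $|\omega|$, Eq.~(\ref{param}) becomes
\begin{equation}
F\simeq\sqrt\tau\int_{-\infty}^\infty\frac{dk}{2\pi}\ln\left[1+4\omega(1+\omega)e^{-k^2}\right],
\end{equation}
which is the half-line result of \cite{Grabsch,Sharma}.

\section{Discussion}
\label{sec:discussion}

The finite-time statistics of heat transport in the Ising chain, solved for two spins in \cite{Toral}, can also be solved in the limit of a long chain. Equations (\ref{main})--(\ref{param}) describe the whole passage from the semi-infinite regime to the steady state, for arbitrary temperatures and chemical potentials. The generating function is analytic in $\xi$ throughout, so no dynamical phase transition occurs on the way.

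Our solution relies on the initial equilibrium with one reservoir, which makes one entry of ${\cal M}(k,0)$ a known constant. It does not cover a start from the nonequilibrium steady state, as used in the simulations of \cite{Toral}, nor the joint distribution of the two heats exchanged during $[0,t]$. Both problems are left open here.

\section*{Appendix I: Analyticity of the scaling function}

We use the stirring representation, as in \cite{BG}. Each site carries a token with an occupation number, and neighboring tokens are exchanged at unit rate. At unit rate, each end token is discarded into its reservoir and replaced by a new one, occupied with probability $p_1$ or $p_2$.

Call the tokens issued by $\mathbf{B_1}$ red and all others blue. The number $K$ of blue tokens discarded into $\mathbf{B_1}$ equals the number of red tokens that have not been returned to it. Given the motion of the tokens, $N$ is a sum of $K$ independent Bernoulli variables of mean $p_1$ minus a sum of $K$ others of mean $p_2$. Hence
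\begin{equation}
G=\langle(1+\omega)^K\rangle .
\end{equation}
For $p_1=1$, $p_2=0$ we have $N=K$. In that case $N-\sum_i(1-i/M)n_i$ is the average of the integrated currents through the $M$ bonds, and has mean $t/M$. Thus $\langle K\rangle\le M(\tau+\frac12)$.

We now use a theorem of Borcea, Br\"and\'en and Liggett \cite{BBL}, previously applied to currents in \cite{Liggett}. For symmetric exclusion on a finite weighted graph with a deterministic initial state, the number of particles (or holes) in any set of sites is distributed as a sum of independent Bernoulli variables.

Replace each reservoir by $m$ sites, each joined to the end of the chain at rate $1/m$, and regard red tokens as particles. The theorem gives $G=\prod_j(1+\omega a_j)$, with $0\le a_j\le1$ and $\sum_ja_j=\langle K\rangle$. Therefore $|\ln G|\le{\rm const}\,\langle K\rangle$ on each compact subset of the cut plane. As $m\to\infty$, the probability that an added site is used twice vanishes, while $K$ stays bounded by a Poisson variable of mean $t$. The bound therefore holds for the original model.

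The functions $M^{-1}\ln G$ are thus analytic and locally bounded uniformly in $M$, and in particular equicontinuous. Appendix II proves that they converge on an interval of positive $\omega$. By Vitali's theorem they converge in the whole cut plane, together with all their derivatives.

\section*{Appendix II: Construction of the optimal history and calculation of its weight}

We first solve Eq.~(\ref{AKNS}) with $\delta$ replaced by $\delta_\eta$. For $\eta>0$ this is a smooth, even, nonnegative function of unit mass supported in $|x|<\eta$, and $\delta_0=\delta$. The argument is the convexity argument familiar from mean field games \cite{LL}.

For a square integrable $w(x,s)\ge0$, define $u$ and $v$ by the Feynman--Kac formulas for $u_s=u_{xx}-2wu$ and $-v_s=v_{xx}-2wv$, with the prescribed data. The quantity $Z[w]=\sqrt\Omega\int\delta_\eta(x)u(x,\tau)\,dx$ is an average of $\exp(-2\int w\,ds)$ over Brownian paths with positive weights. It is therefore convex and lower semicontinuous, and its gradient is $-2uv$. The strongly convex functional $\iint w^2+Z[w]$ has a unique minimizer among $w\ge0$, characterized by $w=uv$. This gives existence and uniqueness. Uniqueness in turn gives the symmetries in $x$ and $s$.

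Since $w\ge0$, $u$ is bounded by the solution of the heat equation. Uniformly in $\eta$,
\begin{equation}
\|u\|_1\le\sqrt\Omega,\qquad\|u\|_\infty\le{\rm const}\sqrt{\Omega/s},\qquad\|w\|_\infty\le\frac{{\rm const}\;\Omega}{\sqrt{s(\tau-s)}},
\label{apriori}
\end{equation}
where the norms refer to $x$. Along any convergent sequence of parameters $(\Omega,\eta)$, interior parabolic estimates give a subsequence on which $u$ converges smoothly for $0<s<\tau$. By Eq.~(\ref{apriori}), $w$ then converges in the norm $\int_0^\tau\|\cdot\|_\infty ds$. We can pass to the limit in the Feynman--Kac formula, so the limit is the unique solution. The solution is thus continuous in $(\Omega,\eta)$, including at $\eta=0$.

Now take $\eta>0$, so that $u$ and $v$ are smooth, and define $\theta$ and $H$ by Eq.~(\ref{Htheta}). Let
$\Psi=\left(\begin{smallmatrix}a&b\\-c&d\end{smallmatrix}\right)$ solve the Lax equations at $k=0$, with $a=b=c=d=2^{-1/2}$ at $(x,s)=(1,\tau/2)$. Then $ad+bc=1$ and
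\begin{equation}
\begin{array}{llll}
a_x=-vc,&\quad b_x=vd,&\quad c_x=-ua,&\quad d_x=ub,\\
a_s=wa+v_xc,&\quad b_s=wb-v_xd,&\quad c_s=-wc-u_xa,&\quad d_s=-wd+u_xb .
\end{array}
\label{abcd}
\end{equation}
At $(0,\tau/2)$ one finds $a=c=e^{\theta}/\sqrt2$ and $b=d=e^{-\theta}/\sqrt2$. Along $x=0$ and $x=1$, the pair $a,b$ is simply multiplied by $e^{\int w\,ds}$ and the pair $c,d$ by its inverse. Integrating $a,c$ leftwards from $x=1$ and $b,d$ rightwards from $x=0$ shows that all four functions are positive and monotone in $x$ on $[0,1]$. We may thus define
\begin{equation}
f=\ln\frac ab,\qquad g=\ln\frac dc,\qquad\rho=ad=\frac1{1+e^{-f-g}} .
\end{equation}
At all times $f=-g=2\theta$ at $x=0$ and $f=g=0$ at $x=1$. In particular $\rho=1/2$ at both ends. From Eq.~(\ref{abcd}),
\begin{equation}
f_x=-\frac v{ab},\qquad g_x=\frac u{cd},\qquad-\rho(1-\rho)f_xg_x=w,\qquad\rho f_s=w-(\ln b)_s .
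\label{ident}
\end{equation}
Moreover, $a$ and $b$ solve $a_s+a_{xx}=2wa$, while $c$ and $d$ solve $c_s-c_{xx}=-2wc$. This gives
\begin{equation}
f_s=-f_{xx}-(1-2\rho)f_x^2,\qquad g_s=g_{xx}+(1-2\rho)g_x^2,\qquad\rho_s=\rho_{xx}-[2\rho(1-\rho)f_x]_x ,
\label{MFTeq}
\end{equation}
which are the equations of macroscopic fluctuation theory.

We next show that this history gives the true asymptotics of $G$. By Eq.~(\ref{omega}) it suffices to take $p_1=p_2=1/2$ and $\xi=-2\theta$, for which $\omega=\sinh^2\theta$. Measure time in units of $M^2$, write $f_i=f(i/M,s)$ and similarly $g_i$ and $\rho_i$, and set $n_0=n_M=1/2$. Consider
\begin{equation}
Y=\xi N+\sum_{i=1}^{M-1}\left[(g_in_i)_{s=0}+(f_in_i)_{s=\tau}\right].
\end{equation}
By Eq.~(\ref{ident}), $g(x,0)$ and $f(x,\tau)$ vanish for $x>\eta$ and are bounded in modulus by $2\theta$. Hence $|Y-\xi N|\le4\theta\eta M$.

Let $\langle\cdot\rangle_f$ refer to the process in which the rate of each jump $i\to j$, reservoirs included, is multiplied by $e^{f_j-f_i}$, and which starts from the product measure with profile $\rho(x,0)$. Changing the path measure gives exactly
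\begin{gather}
\langle e^Y\rangle=\prod_{i=1}^{M-1}\frac{1+e^{f_i+g_i}}2\Big|_{s=0}\;\Big\langle\exp\int_0^\tau{\cal V}\,ds\Big\rangle_f,\label{girsanov}\\
{\cal V}=\sum_{i=1}^{M-1}n_i\,\partial_sf_i+M^2\!\!\sum_{|i-j|=1}\!\!n_i(1-n_j)\left(e^{f_j-f_i}-1\right).\nonumber
\end{gather}
Expand ${\cal V}$ in $\bar n_i=n_i-\rho_i$, noting that $\bar n_0=\bar n_M=0$. The coefficient of $\bar n_i$ is $f_s+f_{xx}+(1-2\rho)f_x^2+O(1/M)$, which is $O(1/M)$ by Eq.~(\ref{MFTeq}). Using Eq.~(\ref{ident}) for the constant term,
\begin{equation}
{\cal V}=M\int_0^1(\rho f_s+w)\,dx-\sum_if_x(i/M,s)^2\,\bar n_i\bar n_{i+1}+O(1).
\label{Vexp}
\end{equation}

We need two standard results on the weakly asymmetric exclusion process \cite{KOV,BLM}; for the open system see Theorem 3.2 and the proof of the lower bound in \cite{BLM}.

(i) In a space-time average with a continuous weight, a local function can be replaced by its Bernoulli expectation at the empirical density of a box of size $\zeta M$. The probability of any fixed error is superexponentially small in $M$, in the limit $M\to\infty$ followed by $\zeta\to0$.

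(ii) Under $\langle\cdot\rangle_f$ the empirical density converges in probability to the solution of the last equation in (\ref{MFTeq}) with the given initial and boundary values, that is, to $\rho$.

By (i), $\bar n_i\bar n_{i+1}$ can be replaced by the square of a block average of $\bar n$. The sum in Eq.~(\ref{Vexp}) is bounded by a constant times $M$ and enters with a minus sign, so it contributes at most a factor $e^{o(M)}$ to Eq.~(\ref{girsanov}). By (i) and (ii) its time integral has mean $o(M)$, so by Jensen's inequality it contributes at least $e^{-o(M)}$. Finally, $1+e^{f+g}=1/(bc)$, and the last identity in (\ref{ident}) gives
\begin{equation}
\lim_{M\to\infty}\frac1M\ln\langle e^Y\rangle=2\tau H-\int_0^1\ln\left[2c(x,0)\,b(x,\tau)\right]dx .
\end{equation}
For $x>\eta$ the integrand is constant and equals $\int_0^\tau w(1,s)\,ds$. For $x<\eta$ it is bounded uniformly in $\eta$, by monotonicity and Eq.~(\ref{apriori}). Letting $\eta\to0$, and using the continuity of the solution and the equicontinuity from Appendix I, we obtain Eq.~(\ref{action}).

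\section*{Appendix III: Calculation and properties of the function $\nu$}

We begin with large $k$. Since $\|u^2v\|_1\le2H\|u\|_\infty$, Duhamel's formula and Eq.~(\ref{apriori}) give $\|u\|_\infty+\|u_x\|_1\le{\rm const}\,s^{-1/2}$. The same holds for $v$ with $s$ replaced by $\tau-s$.

Expand ${\cal M}$ in ordered integrals of $u$ and $v$, and integrate each term by parts in one variable. Every correction to a diagonal entry contains both $u$ and $v$, and at each time one of the two obeys a uniform bound. With $\gamma=e^{|{\rm Im}\,k|}/|k|$ we obtain, uniformly in $s$,
\begin{equation}
{\cal M}_{11}=e^{-ik}+O(\gamma),\qquad{\cal M}_{22}=e^{ik}+O(\gamma),\qquad{\cal M}_{21}=O(\gamma s^{-1/2}).
\end{equation}
At fixed $0<s<\tau$, a second integration by parts gives ${\cal M}_{21}=2u(1,s)\sin k/k+o(\gamma)$.

Let $k\to\infty$ in the region ${\rm Im}\,k\ge-1$, ${\rm dist}(k,\pi\mathbb Z)\ge1/2$, with $P$ continued across the bands. There $P=k+O(1/k)$. Propagate $e_+$ along $x=1$. It remains an eigenvector of ${\cal M}$, so the ratio of its second component to its first is $r={\cal M}_{21}/(e^{-iP}-{\cal M}_{22})$. Thus $kr\to iu(1,s)$ and $|kr|\le{\rm const}\,s^{-1/2}$. The first component starts from $-2i\sin k\,[1+o(1)]$ and has logarithmic derivative $k^2/2+uv+ikvr$. Dominated convergence now gives
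\begin{equation}
\nu=2e^{k^2\tau/2}\sin k\,[1+o(1)].
\label{nuasym}
\end{equation}
In particular $-i\nu$, which is real and nonzero on the positive imaginary axis, is positive there. This justifies the normalization of $\chi$.

On band $n$, the phase $\chi$ is an odd multiple of $\pi/2$. Its value at the point where $P=(n+\frac12)\pi$ is continuous in $\Omega\ge0$. At $\Omega=0$ we have $\nu=2e^{k^2\tau/2}\sin k$, and this value is $(n+\frac12)\pi$. It is therefore the same for all $\Omega$. Consequently, for $\Omega>0$, all gaps are open, and $\chi$ increases by $\pi$ across each gap $n\ge1$ and by $\pi/2$ across the positive half of gap $0$.

To control $\chi$ inside the gaps we count the zeros of
\begin{equation}
R=\sin P\;\frac{\nu'}\nu=\frac{(AB'-A'B)(1-C^2)-ABCC'}{\Omega},
\end{equation}
where the second form follows from $\nu_+\nu_-=\Omega$. This function is entire, even, and real on the real axis. By Eq.~(\ref{nuasym}) and Cauchy's estimate, $R=\tau k\sin k\,[1+o(1)]$ on the circles $|k|=(m+\frac12)\pi$. By Rouch\'e's theorem, $R$ has $2m+2$ zeros inside such a circle for large $m$. At most $m+1$ of them are positive.

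Each of the bands $0,\dots,m-1$ contains a zero by Rolle's theorem, since $|\nu|=\sqrt\Omega$ at both of its ends. So, apart from one zero per band, $R$ has at most one further positive zero, counted with multiplicity.

On gap $n$ we have $\chi'=(-1)^nR/\sinh y$. Because $\chi$ has a net increase, every gap $n\ge0$ contains a point $k_n>0$ with $(-1)^nR(k_n)>0$. The number of zeros between $k_n$ and $k_{n+1}$ is odd and at most two. Hence the only zeros to the right of $k_0$ are simple and lie one in each band.

It follows that $\chi'>0$ inside every gap $n\ge1$. In gap $0$, $\chi'$ stays positive once it has become positive, so $\chi<\pi/2$. On band $n$, $(\ln|\nu|)'$ has the sign of $(-1)^nR$, so $|\nu|$ first rises above $\sqrt\Omega$ and then returns to it. This proves Eq.~(\ref{KKT}).

\section*{Appendix IV: Calculation of the minimum}

We use two properties of the Hardy space $\mathbb H^2$ of the upper half-plane \cite{Koosis}. A product of two of its elements has zero integral over the real axis. If such a product is real on the axis, it vanishes identically.

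Extend a trial function $\tilde y$ evenly to $k<0$, and its $\tilde q$ oddly. Equation (\ref{J}) says precisely that $[\tilde q-k+i(\tilde y-2\theta)]/k$ belongs to $\mathbb H^2$. The quasimomentum has this property, since $P-k$ is bounded and $P$ is regular at $0$ with $P(0)=2i\theta$. So $y={\rm Im}\,P$ is admissible. Put $\delta y=\tilde y-y$ and $\delta q=\tilde q-q$. Then $D=(\delta q+i\delta y)/k$ lies in $\mathbb H^2$.

Next define
\begin{equation}
\psi=\ln(-i\nu)+iP-k^2\tau/2,\qquad\psi_0=\psi(0)=\ln\sqrt\Omega-2\theta .
\end{equation}
On the real axis,
\begin{equation}
{\rm Im}\,\psi=q-\chi,\qquad{\rm Re}\,\psi-\psi_0=\ln\frac{|\nu|}{\sqrt\Omega}-(y-2\theta)-\frac{k^2\tau}2 .
\label{psi}
\end{equation}
On the semicircles $|k|=(m+\frac12)\pi$, Eq.~(\ref{nuasym}) gives $\psi=\ln(1-e^{2ik})+o(1)$. By Eq.~(\ref{KKT}) and the maximum principle, ${\rm Im}\,\psi$ is bounded in the half-plane. This implies $\psi/(k+i)\in\mathbb H^2$ \cite{Koosis}. As $\psi$ is regular at $0$, also $(\psi-\psi_0)/k\in\mathbb H^2$. Integrating $D^2$ and $D(\psi-\psi_0)/k$ gives
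\begin{equation}
\int_0^\infty\frac{\delta y^2}{k^2}\,dk=\int_0^\infty\frac{\delta q^2}{k^2}\,dk,\qquad
\int_0^\infty\frac{{\rm Im}\,\psi\;\delta q+({\rm Re}\,\psi-\psi_0)\,\delta y}{k^2}\,dk=0 .
\label{Hardy}
\end{equation}

The function $[q^2+\Lambda(q)]/2$ is convex and piecewise linear, with slope $(n+\frac12)\pi$ between $n\pi$ and $(n+1)\pi$. Together with the first identity in (\ref{Hardy}), which holds for the difference of any two trial functions, this shows that ${\cal J}$ is convex. By Eq.~(\ref{KKT}), $\chi(k)$ is the slope of a supporting line of $[q^2+\Lambda(q)]/2$ on $[0,\infty)$ at the point $q(k)$. For $\tilde q\ge0$ this means
\begin{equation}
\Lambda(\tilde q)-\Lambda(q)+\delta q^2\ge-2\,{\rm Im}\,\psi\;\delta q .
\label{support}
\end{equation}
Combining Eqs.~(\ref{psi})--(\ref{support}),
\begin{align}
{\cal J}[\tilde y]-{\cal J}[y]&\ge\frac2\pi\int_0^\infty\left[\left(\frac{k^2\tau}2+y-2\theta\right)\delta y-{\rm Im}\,\psi\;\delta q\right]\frac{dk}{k^2}\nonumber\\
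&=\frac2\pi\int_0^\infty\delta y\,\ln\frac{|\nu|}{\sqrt\Omega}\,\frac{dk}{k^2}\;\ge\;0 .
\end{align}
The last step holds because the logarithm vanishes on the gaps, while on the bands it is positive and $\delta y=\tilde y\ge0$.

Equality requires $\delta y=0$ on the bands. By the strict inequalities in (\ref{KKT}), it also requires $\delta q=0$ on the gaps. Then $D^2$ is real, so $D=0$, and the minimizer is unique.

To find the minimum value we integrate by parts:
\begin{equation}
{\cal J}[y]=\tau H+\frac1\pi\int_0^\infty\left[2(y-2\theta)y'+\Lambda'(q)q'\right]\frac{dk}k ,
\end{equation}
where the upper limit tends to infinity through the points $(m+\frac12)\pi$. On the bands $y'=0$ and $\Lambda'(q)=-2\,{\rm Im}\,\psi$. On the gaps $q'=0$ and $y-2\theta=\psi_0-{\rm Re}\,\psi-k^2\tau/2$. Since $-\int_0^\infty ky'\,dk=\pi H$, we get
\begin{equation}
{\cal J}[y]=2\tau H-\frac1\pi\,{\rm Im}\int_{-\infty}^\infty(\psi-\psi_0)\,P'\,\frac{dk}k .
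\end{equation}
The singularities of $P'$ at the band edges are inverse square roots, so we can deform the contour to the large semicircles. There $P'\to1$, and $\psi$ is bounded and tends to zero in every nonreal direction. The integral equals $i\pi\psi_0$, which proves Eq.~(\ref{Jvalue}).

It remains to show that all $\theta>0$ occur. The function $\theta(\Omega)$ is continuous, positive for $\Omega>0$, and zero at $\Omega=0$. Given $\theta$, the unique minimizer fixes $H$ and then $\Omega$, through Eqs.~(\ref{trace}) and (\ref{Jvalue}). So $\theta(\Omega)$ is injective, and hence increasing. Finally, ${\cal J}[y]\ge\tau H$ and Eq.~(\ref{Jvalue}) give $\ln\sqrt\Omega\le2\theta+{\cal J}[y]\le2\theta+{\cal J}[y_0]$, with the trial function $y_0$ of section \ref{sec:limits}. The right-hand side is continuous in $\theta>0$. Thus $\theta\to\infty$ as $\Omega\to\infty$.

\section*{Appendix V: Derivation of the integral equations}

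Define $\varphi=\ln[\nu/(2\sin P)]-k^2\tau/2$ and $z=-\Omega/\nu^2$, in agreement with Eq.~(\ref{z}). The functions $\varphi$ and $P-k$ are analytic in the upper half-plane. By Appendix III they tend to zero at infinity on and above $\Gamma$.

The Pell equation gives $A=\nu(1-z)/2$ and $B\sin P=\nu(1+z)/2$. In terms of $E=C-iA/B$, these relations read
\begin{equation}
B(k)=e^{k^2\tau/2+\varphi}(1+z),\qquad E(\pm k)=e^{\mp iP}\,\frac{1+ze^{\pm2iP}}{1+z},
\label{jumps}
\end{equation}
with the right-hand sides evaluated at $k$.

In the strip $|{\rm Im}\,k|\le\kappa+1$ we have $\int_0^\tau|e^{-k^2s}|\,ds\le{\rm const}/(1+|k|^2)$. Along $x=1$, $u$ and $v$ are $O(\sqrt\Omega)$. Iterating the equation for $W$ therefore gives $W_{11}=e^{k^2\tau/2}[1+O(\Omega)]$ and $W_{12}=e^{k^2\tau/2}O(\sqrt\Omega)$, uniformly in the strip. By Eqs.~(\ref{M0}) and (\ref{AB}),
\begin{equation}
E={\cal M}_{11}(k,0)+\sqrt\Omega\,W_{12}/W_{11}=e^{-ik}[1+O(\Omega)] .
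\end{equation}
So for small $\Omega>0$ the functions $\ln B-k^2\tau/2$ and $\ln E+ik$ are analytic and $O(\Omega)$ in the strip. Since $C=[E(k)+E(-k)]/2$, it follows that near $\Gamma$ one has $P-k=O(\Omega)$, $\varphi=O(\Omega)$ and $z=e^{-k^2\tau}O(\Omega)$.

Now form two piecewise analytic functions:
\begin{equation}
\begin{array}{c|ccc}
&\text{above }\Gamma&\quad\text{between }\Gamma\text{ and }-\Gamma\quad&\text{below }-\Gamma\\\hline
\Phi_1&\varphi(k)&\ln B(k)-k^2\tau/2&\varphi(-k)\\
\Phi_2&-i[P(k)-k]&\ln E(k)+ik&i[P(-k)+k]
\end{array}
\end{equation}
Both are bounded and vanish at $i\infty$. By Eq.~(\ref{jumps}), their jumps on crossing $\Gamma$ upwards are $-\ell(k)$ and $-\ell_+(k)$. On crossing $-\Gamma$ upwards they are $\ell(-k)$ and $\ell_-(-k)$. By Liouville's theorem each function equals the Cauchy integral of its jumps, and above $\Gamma$ this is Eq.~(\ref{NLIE}). Evaluating $\Phi_1$ at $k=0$ and $\Phi_2$ at $k\to i\infty$ gives
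\begin{equation}
\ln B(0)=\frac i\pi\int_\Gamma\ell\,\frac{dk}k,\qquad H=\frac1{4\pi}\int_\Gamma(\ell_--\ell_+)\,dk .
\end{equation}
Inserting these in Eq.~(\ref{Fspec}), with $\sinh^22\theta=4\omega(1+\omega)$, yields Eq.~(\ref{param}).

Lastly, regard $\varphi$ and $P-k$ as functions on $\Gamma$ that are square integrable together with their first derivatives. Such functions form a Banach algebra on which the Cauchy integrals are bounded operators. On a small ball, the right-hand sides of Eqs.~(\ref{NLIE}) define an analytic map whose size and Lipschitz constant are $O(|\Omega|)$. For small complex $\Omega$ this map has a unique fixed point, which is analytic in $\Omega$. For small $\Omega>0$ the pair constructed above lies in the ball, and so is this fixed point. Since $F$ is analytic, Eq.~(\ref{param}) extends to a complex neighborhood of $\omega=0$.

\end{document}
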